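# A short proof of global regularity for integral 2-varifolds with small Willmore energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rupp and Scharrer showed that an integral 2-varifold of finite mass and Willmore energy below $6\pi$ comes from a $W^{2,2}$-conformal embedding of a closed surface. Their proof rests on the critical Allard theorem of Bi and Zhou. We give a short proof in every codimension which replaces that theorem by elementary iterations. The tools are the monotonicity formula, Allard's compactness theorem, the Beltrami equation, and standard estimates for the Laplacian. The companion results below $8\pi$ follow as well.

## 1. Introduction

The Willmore energy of a surface in $\mathbb R^n$ with mean curvature vector $H$ and area measure $\mu$ is
$$\mathcal W=\frac14\int|H|^2\,d\mu .$$
Its variational theory has developed in two settings. Following Simon [21], one may regard surfaces as measures, which leads to integral varifolds with $H\in L^2$. Following Kuwert–Li [11] and Rivière [17], one may regard them as maps in the class $\mathcal E_\Sigma$ of $W^{2,2}$-Lipschitz immersions of a surface $\Sigma$. Every such immersion of a closed surface induces a varifold. Rupp and Scharrer [18, Theorem 1.1] proved the converse below a sharp threshold; see also the independent work of Bi and Zhou [5]. The purpose of this article is a simpler proof of their theorem.

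**Theorem 1.1.** *Let $\mu\ne0$ be an integral 2-varifold in $\mathbb R^n$ with $\mu(\mathbb R^n)<\infty$ and $\mathcal W(\mu)<6\pi$. Then there are a smooth closed connected surface $(\Sigma,g_0)$ and a conformal embedding $F\in\mathcal E_\Sigma$ which induces $\mu$.*

*The constant is optimal. Some integral 2-varifold in $\mathbb R^3$ has finite mass, energy $6\pi$, and points of density $3/2$, and no Lipschitz immersion of a closed surface induces it.*

The proof in [18] first shows that the density equals one, using the Allard–Almgren structure theorem [2]. It then quotes the theorem of Bi and Zhou [4], where most of the work lies. They extend Semmes' $W^{1,p}$-parametrization of chord-arc surfaces [19] to varifolds, deduce an isoperimetric inequality, and obtain a conformal map from the Lytchak–Wenger theory of discs in metric spaces [14]. They then prove quasisymmetry and a Muckenhoupt condition in order to estimate second derivatives. Theorem 1.1 only requires the following qualitative form of their result, which we prove without any of these steps.

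**Theorem 1.2.** *Let $\mu$ be an integral 2-varifold in $\mathbb R^n$ with $\mathcal W(\mu)<\infty$ and $\Theta(\mu,x_0)=1$. Then there is a bi-Lipschitz map $f\in W^{2,2}(D_1;\mathbb R^n)$ from the unit disc onto a relatively open neighborhood of $x_0$ in $\operatorname{spt}\mu$ such that, for some function $\lambda>0$,*
$$Df^TDf=\lambda^2I,\qquad \Delta f=\lambda^2\,H\circ f\qquad\text{almost everywhere.}$$

Our proof uses one principle twice. The assumption $H\in L^2$ makes the deviations from flatness *square* summable over the dyadic scales at every point. By orthogonality, lengths change from one scale to the next only by the *squares* of these deviations. Applied on $\operatorname{spt}\mu$, this gives a bi-Lipschitz parametrization, which the Beltrami equation makes conformal. Applied in the disc, it bounds the conformal factor. Then $\Delta f\in L^2$, and $f\in W^{2,2}$ by linear theory.

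Several ingredients have precedents. The test field in Lemma 3.2 is of the type used by De Philippis, Gasparetto and Schulze [8] for a one-sided mean value inequality. Keeping the error term gives a two-sided estimate, so that Taylor's formula can replace their Harnack inequality and viscosity argument. Lemma 3.3 is a case of the bi-Lipschitz Reifenberg theorem of Toro [22] and David–Toro [7]; we include a short proof using their construction. Lemma 3.4 is a Campanato-type iteration, and it takes the place of the Hardy space bound for the conformal factor of Müller and Šverák [15]. Section 4 is Federer's dimension reduction. The construction of the atlas and the double bubble example are taken from [18].

The same method gives the other two main results of [18].

**Theorem 1.3.** *Let $\mu\neq0$ be an integral 2-varifold in $\mathbb R^n$ with $\mu(\mathbb R^n)<\infty$ and $\mathcal W(\mu)<8\pi$. Assume that either*

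*(i) $\mu$ is a curvature varifold with second fundamental form $B\in L^2(\mu)$, or*

*(ii) $\mu$ is induced by an integral 2-current $T$ with $\partial T=0$.*

*Then $\mu$ is induced by an embedding as in Theorem 1.1, and $\Sigma$ is orientable if $n=3$ or (ii) holds. In case (ii), $\mu$ is a curvature varifold, and $\mathcal W(\mu)\le8\pi-\delta$ implies $\|B\|_{L^2(\mu)}\le C(\delta,n)$. The constant $8\pi$ is optimal in (i), even for bounded $B$.*

Section 2 fixes notation. We prove Theorem 1.2 in Section 3, the density gap in Section 4, and Theorem 1.1 in Section 5. Section 6 treats Theorem 1.3, and Section 7 contains the examples for optimality. The classical results needed for Theorem 1.1 are stated in the Appendix.

## 2. Preliminaries

We write $B_r(x)\subset\mathbb R^n$ and $D_r(z)\subset\mathbb R^2$ for open balls and discs, omitting the center if it is $0$. A *plane* is a two-dimensional affine subspace, and $\iota\colon\mathbb R^2\to\mathbb R^n$ is the standard inclusion. Matrices carry the Euclidean norm. The constants $C$ depend only on $n$.

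An integral 2-varifold is a Radon measure $\mu=\theta\,\mathcal H^2\llcorner M$ with $M$ rectifiable and $\theta$ integer valued. Its mean curvature and density are defined by
$$\int\operatorname{div}_\mu X\,d\mu=-\int\langle H,X\rangle\,d\mu\quad\text{for }X\in C^1_c(\mathbb R^n;\mathbb R^n),\qquad \Theta(\mu,x)=\lim_{r\to0}\frac{\mu(B_r(x))}{\pi r^2}.\tag{2.1}$$
Under an integral $d\mu(y)$, the symbol $v^\perp$ denotes the component of $v$ normal to $T_y\mu$.

For a closed surface $(\Sigma,g_0)$, the class $\mathcal E_\Sigma$ consists of the maps $F\in W^{2,2}\cap W^{1,\infty}(\Sigma;\mathbb R^n)$ with $F^*\langle\cdot,\cdot\rangle\ge c\,g_0$ for some $c>0$. Such a map is conformal if $F^*\langle\cdot,\cdot\rangle=e^{2w}g_0$ with $w\in L^\infty$. It induces the varifold with multiplicity $\theta(x)=\#F^{-1}(x)$.

Both applications of our principle use the following form of Hardy's inequality.

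**Lemma 2.1.** *Let $\nu$ be a Radon measure with $\nu(B_r(x))\le4r^2$ for $0<r\le R$. For $G\in L^2(\nu)$ put*
$$[G]_{x,r}:=r^{-1/2}\Big(\int_{B_r(x)}|G|^{4/3}d\nu\Big)^{3/4}.$$
*Then $\sum_{j\ge0}[G]_{x,2^{-j}R}^2\le C\int_{B_R(x)}|G|^2d\nu$.*

*Proof.* Since $\int_{B_r(x)}|y-x|^{-1}d\nu\le Cr$, Hölder's inequality gives
$$[G]_{x,r}^2\le C\int_{B_r(x)}|G|^2\Big(\frac{|y-x|}{r}\Big)^{1/2}d\nu(y).$$
Now sum the geometric series. ∎

We also note that nonnegative numbers with $a_{j+m}\le\frac12a_j+b_j$ for $0\le j\le J$ satisfy
$$\sum_{j\le J+m}a_j^2\le2\sum_{j<m}a_j^2+4\sum_{j\le J}b_j^2.\tag{2.2}$$
This follows by summing $a_{j+m}^2\le\frac12a_j^2+2b_j^2$.

## 3. Local regularity

In this section $\mu$ and $x_0$ are as in Theorem 1.2, and $\Sigma:=\operatorname{spt}\mu$. We begin with a standard consequence of monotonicity.

**Lemma 3.1.** *Let $\varepsilon>0$. After translating $x_0$ to $0$ and dilating, the following hold for all $x\in\Sigma\cap B_{1/\varepsilon}$ and $0<r\le1/\varepsilon$.*

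*(a) $(1-\varepsilon)\pi r^2\le\mu(B_r(x))\le(1+\varepsilon)\pi r^2$.*

*(b) $\displaystyle\int_{B_r(x)}\Big(|H|^2+\frac{|(y-x)^\perp|^2}{|y-x|^4}\Big)d\mu(y)\le\varepsilon^2$.*

*(c) There is a plane $T\ni x$ such that $\Sigma\cap B_r(x)$ lies within distance $\varepsilon r$ of $T$, and $T\cap B_r(x)$ lies within distance $\varepsilon r$ of $\Sigma$.*

*Proof.* By scale invariance, it suffices to verify (a)–(c) for $x\in\Sigma$ with $(x,r)$ close to $(x_0,0)$. The quantity $A$ of Theorem A.1 satisfies $\pi\le A(x,r)\le A(x,s)$ for $r\le s$. Moreover, $A(\cdot,s)$ is continuous at $x_0$ if $\mu(\partial B_s(x_0))=0$, and $A(x_0,s)\to\pi$ as $s\to0$. Hence $A(x,r)\to\pi$ as $(x,r)\to(x_0,0)$. Since also $\int_{B_r(x)}|H|^2d\mu\to0$, the definition of $A$ gives (a), and (A.1) gives (b).

For (c), take any sequence $(x_k,r_k)\to(x_0,0)$ with $x_k\in\Sigma$. By Theorem A.2, a subsequence of the rescalings $r_k^{-2}\mu(x_k+r_k\,\cdot)$ converges to a stationary integral varifold $\mathbf C$. By (a), the supports converge locally in Hausdorff distance, and $\mathbf C(B_r(p))=\pi r^2$ for all $p\in\operatorname{spt}\mathbf C$ and $r>0$. So $\mathbf C$ is a cone about each point of its support. The support therefore contains the line through any two of its points, and must be a plane. ∎

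From now on we assume (a)–(c), with $\varepsilon$ small depending only on $n$. Since the multiplicity is an integer, (a) gives $\mu=\mathcal H^2\llcorner\Sigma$ in $B_{1/\varepsilon}$. We measure flatness by
$$\beta(x,r):=\min_{T\ni x}\ \sup_{y\in\Sigma\cap B_r(x)}\frac{\operatorname{dist}(y,T)}{r}\le\varepsilon ,$$
where $T$ ranges over planes.

**Lemma 3.2.** *For $x\in\Sigma\cap B_{20}$ we have $\sum_{j\ge0}\beta(x,8\cdot2^{-j})^2\le C\varepsilon^2$.*

*Proof.* We claim that, for $r\le8$ and $\vartheta\le1/8$,
$$\beta(x,\vartheta r)\le C\Big(\vartheta+\frac\varepsilon\vartheta\Big)\beta(x,r)+\frac C\vartheta[H]_{x,r}.\tag{3.1}$$
Choose first $\vartheta=2^{-m}$ and then $\varepsilon$ so that the coefficient of $\beta(x,r)$ is at most $1/2$. The lemma then follows from (2.2), Lemma 2.1 and (b).

To prove (3.1), translate and dilate so that $x=0$ and $r=2$. Write $\beta=\beta(0,2)$ and $h=[H]_{0,2}$. Let $N$ be the orthogonal projection onto the normal space of an optimal plane, so that $|Ny|\le2\beta$ on $\Sigma\cap B_2$. Fix a smooth $\kappa\colon[0,\infty)\to[0,1]$ with $\kappa=1$ on $[0,1/4]$ and $\kappa=0$ on $[1,\infty)$.

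*Step 1: a mean value property.* Fix $a\in\Sigma\cap B_{1/4}$ and a unit vector $e$ in the range of $N$. For $0<s\le1$, put $w=y-a$, $t=|w|^2/s^2$, and
$$u(s):=s^{-2}\int\langle e,w\rangle\kappa(t)\,d\mu(y),\qquad X(y):=s^{-2}\langle e,w\rangle\kappa(t)\,w+\Big(\frac12\int_t^\infty\kappa\Big)e .$$
The field $X$ vanishes outside $B_s(a)$, and $|X|\le2$. In its tangential divergence the two terms involving the tangential part of $e$ cancel, which leaves
$$\operatorname{div}_\mu X=2s^{-2}\langle e,w\rangle\big(\kappa(t)+t\kappa'(t)\big)-2s^{-4}\langle e,w\rangle\kappa'(t)|w^\perp|^2 .$$
The first term integrates to $-su'(s)$. Since $|\langle e,w\rangle|\le4\beta$ on $\Sigma\cap B_s(a)$, (2.1) gives
$$|su'(s)|\le C\beta s^{-4}\int_{B_s(a)}|w^\perp|^2d\mu+2\int_{B_s(a)}|H|\,d\mu .$$
Also $|u(s)|\le Cs$ by (a). Integrating in $s$ and using (a), (b) and Hölder's inequality, we obtain
$$|u(1)|\le C\beta\int_{B_1(a)}\frac{|w^\perp|^2}{|w|^4}d\mu+2\int_{B_1(a)}|H|\log\frac1{|w|}\,d\mu\le C(\varepsilon\beta+h).\tag{3.2}$$

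*Step 2: Taylor expansion.* For every $a\in B_{1/4}$, not necessarily in $\Sigma$, define
$$v(a):=\frac{\int Ny\,\kappa(|y-a|^2)\,d\mu(y)}{\int\kappa(|y-a|^2)\,d\mu(y)} .$$
The denominator is at least $\mu(B_{1/4})\ge1/C$. Hence $v$ is smooth and $|Dv|+|D^2v|\le C\beta$. By (3.2), $|Na-v(a)|\le C(\varepsilon\beta+h)$ for $a\in\Sigma\cap B_{1/4}$, and in particular for $a=0$. With $L:=N-Dv(0)$, Taylor's formula therefore gives
$$|La|\le C\big((\vartheta^2+\varepsilon)\beta+h\big)\qquad\text{for }a\in\Sigma\cap B_{2\vartheta}.$$
The map $L$ takes values in the range of $N$, and $|L-N|\le C\varepsilon\le1/2$. So $\ker L$ is a plane, and $\operatorname{dist}(a,\ker L)\le2|La|$. This proves (3.1). ∎

Next we run Reifenberg's construction [16] and follow the length of a single secant. After a rotation, the plane in (c) for $(x,r)=(0,20)$ is $\mathbb R^2\subset\mathbb R^n$.

**Lemma 3.3.** *There is a map $\varphi\colon\overline D_{10}\to\Sigma$, whose image contains $\Sigma\cap B_2$, such that*
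$$|\varphi(p)-p|\le C\varepsilon,\qquad(1-C\varepsilon)|p-q|\le|\varphi(p)-\varphi(q)|\le(1+C\varepsilon)|p-q| .$$

*Proof.* Let $x\in\Sigma\cap B_{20}$ and $r\le20$. If $\Sigma\cap B_r(x)$ lies within distance $\gamma r$ of each of two planes, then the orthogonal projections $\Pi,\Pi'$ onto them satisfy
$$r^{-1}|\Pi-\Pi'|+|D\Pi-D\Pi'|\le C\gamma\quad\text{on }B_{8r}(x).\tag{3.3}$$
Indeed, (c) provides $y_1,y_2\in\Sigma\cap B_r(x)$ such that $y_1-x$ and $y_2-x$ are almost orthogonal and have length about $r/2$. Both planes pass within $\gamma r$ of $x,y_1,y_2$.

*Step 1: approximate projections.* Let $r_j=2^{-j}$. For fixed $j$, let $\{x_i\}$ be a maximal $r_j$-separated subset of $\Sigma\cap B_{20}$. Choose smooth functions $0\le\eta_i\le1$, supported in $B_{3r_j}(x_i)$, with $|D\eta_i|\le C/r_j$ and $\sum_i\eta_i=1$ on $\bigcup_iB_{2r_j}(x_i)$. Let $N_i$ be the normal projection of an optimal plane for $\beta(x_i,r_j)$, and set
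$$\sigma_j(p):=p-\sum_i\eta_i(p)N_i(p-x_i).$$

For $x\in\Sigma\cap B_{15}$, write $\beta_j=\beta(x,8r_j)$. Let $\Pi_j$ be the projection onto a corresponding optimal plane, and let $Q_j=I-D\Pi_j$. At most $C$ of the $\eta_i$ are nonzero somewhere in $B_{r_j}(x)$. For these indices $B_{r_j}(x_i)\subset B_{8r_j}(x)$, so $\beta(x_i,r_j)\le16\beta_j$. By (3.3),
$$|N_i-Q_j|+r_j^{-1}|N_i(p-x_i)-Q_j(p-x)|\le C\beta_j\quad\text{for }p\in B_{r_j}(x).\tag{3.4}$$
Since $\sum_i\eta_i=1$ on this ball, it follows that
$$r_j^{-1}|\sigma_j-\Pi_j|+|D\sigma_j-D\Pi_j|\le C\beta_j\le C\varepsilon\quad\text{on }B_{r_j}(x).\tag{3.5}$$

*Step 2: the limit map.* For $p\in\overline D_{10}$, put $p_0=p$ and $p_{j+1}=\sigma_j(p_j)$. By (c), $\operatorname{dist}(p_0,\Sigma)\le20\varepsilon$. Suppose that $p_j\in B_{11}$ and $\operatorname{dist}(p_j,\Sigma)<r_j$, and let $x\in\Sigma$ be nearest to $p_j$. By (3.3) and (c), the point $\Pi_j(p_j)$ lies within $C\varepsilon r_j$ of $\Sigma$. Hence (3.5) gives
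$$\operatorname{dist}(p_{j+1},\Sigma)\le C\varepsilon r_j,\qquad|p_{j+1}-p_j|\le\operatorname{dist}(p_j,\Sigma)+C\varepsilon r_j .$$
By induction these estimates hold for all $j$. Thus $p_j$ converges to a point $\varphi(p)\in\Sigma$, and
$$|\varphi(p)-p_j|\le C\varepsilon r_j.\tag{3.6}$$

*Step 3: secants.* Fix $p\ne q$, and use the notation of Step 1 with $x=\varphi(p)$. Put $w_j=p_j-q_j$ and $\beta_{-1}=\varepsilon$. Let $J\le\infty$ be the first index with $|w_J|>r_J/2$. For $j<J$, both $p_j$ and $q_j$ lie in $B_{r_j}(x)$. We show by induction that, for such $j$,
$$|Q_jw_j|\le C\beta_{j-1}|w_j|,\qquad|Q_j(q_j-x)|\le C\beta_{j-1}r_j,\tag{3.7}$$
$$\big||w_{j+1}|^2-|w_j|^2\big|\le C\beta_{j-1}^2|w_j|^2.\tag{3.8}$$

For $j=0$, (3.7) follows from (3.3), because $p,q\in\mathbb R^2$. For $j\ge1$, (3.5) at the index $j-1$ gives
$$|Q_{j-1}w_j|\le C\beta_{j-1}|w_{j-1}|,\qquad|Q_{j-1}(q_j-x)|\le C\beta_{j-1}r_j .$$
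Moreover, $|Q_j-Q_{j-1}|\le C\beta_{j-1}$ by (3.3), and $|w_{j-1}|\le2|w_j|$ by (3.8) at the index $j-1$. This proves (3.7), with a constant independent of $j$.

By (3.4) and $\beta_j\le2\beta_{j-1}$, the bounds (3.7) remain true with $N_i,x_i$ in place of $Q_j,x$, for the indices $i$ in (3.4). Now
$$w_{j+1}=w_j-\sum_in_i,\qquad n_i:=\eta_i(p_j)N_iw_j+\big(\eta_i(p_j)-\eta_i(q_j)\big)N_i(q_j-x_i).$$
Thus $|n_i|\le C\beta_{j-1}|w_j|$. Since $n_i$ lies in the range of $N_i$, we also have
$$|\langle w_j,n_i\rangle|=|\langle N_iw_j,n_i\rangle|\le C\beta_{j-1}^2|w_j|^2 .$$
Expanding $|w_{j+1}|^2$ proves (3.8).

By (3.8) and Lemma 3.2, $\big||w_j|-|w_0|\big|\le C\varepsilon^2|w_0|$ for all finite $j\le J$. In particular $J<\infty$. Finally, (3.6) gives $|\varphi(p)-\varphi(q)-w_J|\le C\varepsilon r_J\le C\varepsilon|w_J|$. This proves the bi-Lipschitz estimate.

*Step 4: the image.* Suppose that $y\in\Sigma\cap B_2$ has distance $d>0$ from the image of $\varphi$, attained at $\varphi(p)$. Then $d\le2+C\varepsilon$ and $|p|\le4+C\varepsilon$, so $D_{2d}(p)\subset D_{10}$. The ball $B_{2d}(\varphi(p))$ contains the disjoint sets $B_d(y)$ and $\varphi(D_{2d(1-C\varepsilon)}(p))$. Its measure is therefore at least $(1-C\varepsilon)5\pi d^2$, which contradicts (a). ∎

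The last lemma will bound the conformal factor. It is a statement about maps of the disc alone.

**Lemma 3.4.** *There is $\delta=\delta(n)>0$ with the following property. Let $f\in W^{1,4}(D_1;\mathbb R^n)$ solve $\Delta f=V$ weakly, where $|V|\le G|Df|$ and $V\perp\partial_1f,\partial_2f$ almost everywhere. If*
$$\|Df-\iota\|_{L^4(D_1)}+\|G\|_{L^2(D_1)}\le\delta,$$
*then $1\le|Df|\le2$ almost everywhere in $D_{1/2}$.*

*Proof.* Fix $z\in D_{1/2}$ and put $r_j=\vartheta^j/2$, where $\vartheta=2^{-m}$ is chosen below. Let $L_j$ be the mean of $Df$ over $D_{r_j}(z)$, and set
$$e_j:=r_j^{-1/2}\|Df-L_j\|_{L^4(D_{r_j}(z))},\qquad h_j:=[G]_{z,r_j}.$$
Then $e_0+\big||L_0|-\sqrt2\big|\le C\delta$, and $\sum_jh_j^2\le C\delta^2$ by Lemma 2.1. We claim that $|L_j|\le2$ implies
$$e_{j+1}\le\tfrac12e_j+Ch_j,\qquad\big||L_{j+1}|^2-|L_j|^2\big|\le C(e_j^2+h_j^2).\tag{3.9}$$
Granting this, suppose that $|L_i|\le2$ for all $i\le j$. Then (2.2) gives $\sum_{i\le j}e_i^2\le C\delta^2$, and hence $\big||L_{j+1}|^2-2\big|\le C\delta$. By induction $1\le|L_j|\le2$ for all $j$, and Lebesgue's differentiation theorem finishes the proof.

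To prove (3.9), replace $f$ by $r_j^{-1}f(z+r_j\,\cdot)$, and $G$ by $r_jG(z+r_j\,\cdot)$, so that $D_{r_j}(z)$ becomes $D_1$. Hölder's inequality gives
$$\omega:=\|V\|_{L^{4/3}(D_1)}\le\delta e_j+2h_j .$$
Let $\Gamma$ be the fundamental solution of the Laplacian. Write $f=f_1+f_2$, where $f_1=\Gamma*(V\mathbf 1_{D_1})$ and $f_2$ is harmonic in $D_1$. The Hardy–Littlewood–Sobolev inequality gives $\|Df_1\|_{L^4}\le C\omega$. Interior estimates for the harmonic function $Df_2-L_j$ give $|Df_2-Df_2(0)|\le C\vartheta(e_j+\omega)$ on $D_\vartheta$. Consequently,
$$e_{j+1}\le C\vartheta e_j+C\vartheta^{-1/2}\omega .$$
Choosing first $\vartheta$ and then $\delta$ small proves the first inequality.

The means of $Df_2$ over $D_\vartheta$ and $D_1$ coincide. Hence
$$L_{j+1}-L_j=\int_{D_1}V(y)\otimes K(y)\,dy,$$
where $K(y)$ is the difference of the means of $\nabla\Gamma(\cdot-y)$ over these two discs. Since $|K|\le C$, we get $|L_{j+1}-L_j|\le C\omega$. Since $V$ is orthogonal to the image of $Df$, we also get
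$$|\langle L_j,L_{j+1}-L_j\rangle|=\Big|\int_{D_1}\langle V,(L_j-Df)K\rangle\,dy\Big|\le C\omega e_j .$$
Expanding $|L_{j+1}|^2$ proves the second inequality. ∎

*Proof of Theorem 1.2.* Take $\varphi$ from Lemma 3.3. Put $g=D\varphi^TD\varphi$ in $D_{10}$ and $g=I$ elsewhere, so that $|g-I|\le C\varepsilon$. Let $\psi$ be the map of Theorem A.3, and set $f:=\varphi\circ\psi$ on $D_1$. Then $f\in W^{1,4}$, $Df^TDf=\lambda^2I$, and $|f-\iota|\le C\varepsilon$.

We first derive the equation for $f$. The map $\varphi$ is a bi-Lipschitz homeomorphism from $U:=\varphi^{-1}(B_2)$ onto $\Sigma\cap B_2$. By (2.1) and the area formula,
$$\int_Ug^{kl}\langle\partial_k\zeta,\partial_l\varphi\rangle\sqrt{\det g}=-\int_U\langle\zeta,H\circ\varphi\rangle\sqrt{\det g}\tag{3.10}$$
for $\zeta=X\circ\varphi$ with $X\in C_c^1(B_2;\mathbb R^n)$. Mollifying $X$ extends (3.10) to Lipschitz fields $X$ with compact support in $B_2$. Every $\zeta\in C_c^\infty(U;\mathbb R^n)$ arises in this way, because $\varphi^{-1}$ is Lipschitz. By density, (3.10) holds for all continuous $\zeta\in W^{1,2}$ with compact support in $U$. Taking $\zeta=\xi\circ\psi^{-1}$ with $\xi\in C_c^\infty(D_1;\mathbb R^n)$ and changing variables, we find
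$$\Delta f=V:=\lambda^2H\circ f\quad\text{weakly in }D_1 .$$

Next we check the hypotheses of Lemma 3.4. By Theorem A.1, $V\perp\partial_1f,\partial_2f$. With $G=\lambda|H\circ f|$, we have $|V|\le G|Df|$, and $\|G\|_{L^2}\le\varepsilon$ by (b). Moreover, $|Df|\le(1+C\varepsilon)|D\psi|$ gives
$$\|Df\|_{L^4(D_1)}\le\|\iota\|_{L^4(D_1)}+C\varepsilon,$$
where $\iota$ is regarded as a constant matrix. As $\varepsilon\to0$, the maps $f$ converge uniformly to the inclusion, so $Df$ converges to $\iota$ weakly in $L^4$. By uniform convexity the convergence is strong. Thus Lemma 3.4 applies for small $\varepsilon$, and $1/\sqrt2\le\lambda\le\sqrt2$ in $D_{1/2}$.

It follows that $\Delta f\in L^2(D_{1/2})$, and hence $f\in W^{2,2}(D_{1/4})$. The singular values of $D\psi$ lie in $[1/2,2]$ on $D_{1/2}$, and $\psi(D_{1/4})\subset D_{1/3}\subset\psi(D_{1/2})$. So $\psi$, and therefore $f$, is bi-Lipschitz on $D_{1/4}$. The set $f(D_{1/4})$ is relatively open in $\Sigma$ and contains $0$. Rescaling completes the proof. ∎

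## 4. Density analysis

Theorem 1.2 also applies to tangent cones, and this yields the density gap.

**Lemma 4.1.** *Let $\mu$ be an integral 2-varifold in $\mathbb R^n$ with $\mathcal W(\mu)<\infty$ and $1<\Theta(\mu,a)<2$. Let $\mathbf C$ be a tangent cone at $a$. Then some tangent cone $\mathbf C'$ of $\mathbf C$ is a sum of three half-planes with a common boundary line, and $\Theta(\mu,a)\ge3/2$.*

*Proof.* Let $\mathbf C'$ be a tangent cone of $\mathbf C$ at a point $p\in\operatorname{spt}\mathbf C\setminus\{0\}$. By monotonicity,
$$1\le\Theta(\mathbf C',0)=\Theta(\mathbf C,p)\le\Theta(\mathbf C,0)=\Theta(\mu,a)<2 .$$
The rescalings $(\mathbf C-p)/r$ are cones with vertex $-p/r$, so $\mathbf C'$ is invariant under translations along $p$. Its density is thus constant on each open half-plane bounded by $\mathbb Rp$. Being integral with locally finite mass, $\mathbf C'$ is a sum of $k$ such half-planes, counted with multiplicity. Here $k=2\Theta(\mathbf C,p)\in\{2,3\}$. If $k=3$ for some $p$, we are done.

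Otherwise $\Theta(\mathbf C,\cdot)=1$ on $\operatorname{spt}\mathbf C\setminus\{0\}$. Theorem 1.2 then parametrizes this set by bi-Lipschitz conformal harmonic maps, so it is a smooth minimal surface. Its intersection with the unit sphere is a closed one-dimensional submanifold of zero geodesic curvature, that is, a finite union of great circles. Hence $\Theta(\mathbf C,0)$ is an integer, a contradiction. ∎

## 5. Proof of the main result

*Proof of Theorem 1.1.* Let $\Sigma=\operatorname{spt}\mu$. By (A.2), $1\le\Theta(\mu,\cdot)<3/2$ on $\Sigma$. Lemma 4.1 gives $\Theta(\mu,\cdot)=1$ on $\Sigma$, and so $\mu=\mathcal H^2\llcorner\Sigma$. The rest of the proof uses only this, the finiteness of the mass, and $\mathcal W(\mu)<8\pi$.

The set $\Sigma$ is compact, because $A(x,1)\ge\pi$ on $\Sigma$ while $A(x,1)\to0$ as $|x|\to\infty$. It is connected, because each part of a splitting into two disjoint nonempty compact sets would carry energy at least $4\pi$ by (A.2).

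Cover $\Sigma$ by finitely many sets $f_\alpha(D_{1/2})$, with $f_\alpha$ as in Theorem 1.2. Each transition map is bi-Lipschitz and has conformal differential almost everywhere. Being a homeomorphism, it has a Jacobian of one sign on each component of its domain. By Weyl's lemma it is holomorphic or antiholomorphic there. So the $f_\alpha$ define a smooth structure on $\Sigma$.

Patching the Euclidean metrics of the charts with a partition of unity gives a smooth metric $g_0$. In each chart, $g_0$ is a smooth positive multiple of the Euclidean metric, and the inclusion $F\colon\Sigma\to\mathbb R^n$ is represented by $f_\alpha$. Hence $F$ belongs to $\mathcal E_\Sigma$, is a conformal embedding, and induces $\mu$. Optimality is shown in Section 7.1. ∎

## 6. Application to the threshold $8\pi$

*Proof of Theorem 1.3.* By (A.2), $\Theta(\mu,\cdot)<2$. By Lemma 4.1 and Section 5, the embedding exists once we exclude the cone $\mathbf C'$ consisting of three half-planes.

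In case (i), the definition of a curvature varifold [10] implies
$$\Big|\int\chi(T_x\mu)\operatorname{div}_\mu X\,d\mu\Big|\le C\|\chi\|_{C^1}\int|X||B|\,d\mu$$
for $X\in C^1_c(\mathbb R^n;\mathbb R^n)$ and $C^1$ functions $\chi$ on the Grassmannian. Since $B\in L^2$, the right side tends to zero under blow-up. So the left side vanishes for $\mathbf C$, and hence for $\mathbf C'$. By stationarity, the three half-planes meet at $120^\circ$, so they lie in distinct planes. Choosing $\chi$ to single out one of them shows that a half-plane is stationary, which is false.

In case (ii), $\mu$ has no boundary mod 2. By White's theorem [23], this property passes to limits of integral varifolds with locally bounded mass and first variation. But the mod 2 boundary of $\mathbf C'$ is a line.

The remaining assertions follow as in [18]. A closed surface embedded in $\mathbb R^3$ is orientable. In case (ii), the constancy theorem [9, 4.1.7] shows that $T=\pm(f_\alpha)_\#[\![D_1]\!]$ in each chart, and these signs orient $\Sigma$. Let $p$ be its genus. By [11, Section 2], $\mu$ is a curvature varifold and the Gauss–Bonnet formula holds, so $\|B\|_{L^2}^2\le C(\mathcal W(\mu)+p)$. The infimum of $\mathcal W$ in genus $p$ is the same for conformal maps in $\mathcal E_\Sigma$ as for smooth immersions [11, 17], and it tends to $8\pi$ as $p\to\infty$ [12]. Thus $\mathcal W(\mu)\le8\pi-\delta$ bounds $p$. Optimality is shown in Section 7.2. ∎

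## 7. Examples

### 7.1. The symmetric double bubble

Let $\mu_0$ consist of the boundary of $B_1(e_3/2)\cup B_1(-e_3/2)\subset\mathbb R^3$ and the flat disc spanning the circle $\gamma$ where the two spheres meet. Along $\gamma$, the outer conormals of the three sheets are $\nu$ and $-\frac12\nu\pm\frac{\sqrt3}2e_3$, where $\nu$ is the radial unit vector. They sum to zero, so (2.1) holds. Each spherical cap has area $3\pi$ and $|H|=2$. Hence $\mathcal W(\mu_0)=6\pi$, and the density on $\gamma$ is $3/2$.

Suppose that a Lipschitz immersion of a closed surface induced $\mu_0$. Pushing forward the mod 2 fundamental class would show that the sum of the three sheets is a cycle mod 2 [9, 4.2.26]. Its boundary, however, is $3\gamma=\gamma\ne0$ mod 2.

### 7.2. A branched double sphere

The following is a variant of the example in [18, Section 6.3]. Let $s\in[0,\pi]$ and $t$ be the polar angle and the longitude on $\mathbb S^2$. Take a smooth function $u(s)$ which vanishes near $0$ and $\pi$ and satisfies $u(\pi/2)=1$. For small $\tau>0$, let $\mu_\tau$ be the two-valued radial graph
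$$|x|=1\pm\tau u(s)\cos(t/2).$$
Locally it is a sum of two smooth radial graphs. So it is a curvature varifold with bounded $B$, and $\mathcal W(\mu_\tau)\to8\pi$ as $\tau\to0$.

Suppose that a conformal $F\in\mathcal E_\Sigma$, with $\Sigma$ closed, induces $\mu_\tau$. Almost everywhere on the preimage of each smooth sheet, $F$ has the tangent plane and mean curvature of that sheet. Hence $\Delta F$ is bounded in conformal charts, and $F$ is a $C^1$ immersion transverse to the radial direction. Therefore $F/|F|\colon\Sigma\to\mathbb S^2$ is a covering, and each component of $\Sigma$ maps onto the radial graph of a $C^1$ function $1+v$. On the equator, $|v|=\tau|\cos(t/2)|$ has only one zero, so $v$ does not change sign there. Then $v$ is not $C^1$, a contradiction.

## Appendix A

**Theorem A.1** (Brakke [6, 5.8]; Simon [21]; see [13, Appendix A]). *Let $\mu$ be an integral 2-varifold in $\mathbb R^n$ with $H\in L^2(\mu)$. Then $H(y)\perp T_y\mu$ for $\mu$-almost every $y$. The density exists everywhere, is at least $1$ on $\operatorname{spt}\mu$, and $\mu=\Theta(\mu,\cdot)\,\mathcal H^2\llcorner\operatorname{spt}\mu$. The quantity*
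$$A(x,r):=\frac{\mu(B_r(x))}{r^2}+\int_{B_r(x)}\Big(\frac{|H|^2}{16}+\frac{\langle H,y-x\rangle}{2r^2}\Big)d\mu(y)$$
*satisfies*
$$A(x,r)=\pi\Theta(\mu,x)+\int_{B_r(x)}\Big|\frac H4+\frac{(y-x)^\perp}{|y-x|^2}\Big|^2d\mu(y).\tag{A.1}$$
*If $\mu(\mathbb R^n)<\infty$, letting $r\to\infty$ gives the Li–Yau inequality*
$$4\pi\Theta(\mu,x)\le\mathcal W(\mu).\tag{A.2}$$

**Theorem A.2** (Allard [1]; see [20, §§19, 42]). *A sequence of integral 2-varifolds with locally bounded masses, whose mean curvatures tend to zero in $L^1_{\rm loc}$, has a subsequence converging as varifolds to a stationary integral varifold. If $\mathbf C$ is stationary and integral and $r^{-2}\mathbf C(B_r(p))$ is constant in $r$, then $\mathbf C$ is invariant under dilations about $p$.*

For $H\in L^2(\mu)$, the Cauchy–Schwarz inequality shows that the first statement applies to the rescalings $r_k^{-2}\mu(x_k+r_k\,\cdot)$ whenever $x_k$ converges and $r_k\to0$. For $x_k\equiv a$, the limits are the *tangent cones* at $a$. They have density $\Theta(\mu,a)$ at the vertex.

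**Theorem A.3** (see [3, Chapters 3 and 5]). *Let $g$ be a measurable field of symmetric $2\times2$ matrices on $\mathbb R^2$ with $g=I$ outside $D_{10}$ and $|g-I|\le\varepsilon$, where $\varepsilon$ is sufficiently small. Then there is a quasiconformal homeomorphism $\psi$ of $\mathbb R^2$ such that $D\psi^T(g\circ\psi)D\psi=\lambda^2I$ almost everywhere, with $\lambda>0$, and*
$$\|\psi-\mathrm{id}\|_{L^\infty}+\|D\psi-I\|_{L^4(\mathbb R^2)}\le C\varepsilon .$$
*Both $\psi$ and $\psi^{-1}$ belong to $W^{1,4}_{\rm loc}$, preserve null sets, and satisfy the change of variables formula.*

Here $\psi^{-1}$ is the principal solution of the Beltrami equation of $g$. Its inverse $\psi$ is a principal solution whose coefficient has the same supremum. The estimate follows from the Neumann series for the Beurling transform on $L^4$.
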